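\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rweyl}{\mathcal{A}_1(\R)}
\numberwithin{equation}{section}

\title[Valuations on the real Weyl algebra]{A short proof of the
classification of valuations and orderings on the real Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real Weyl algebra $\rweyl$ is generated over $\R$ by $x$ and $y$ with
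$yx-xy=1$. Vuk\v{s}i\'c classified its valuations with residue field $\R$ by
means of a nested rewriting procedure. We give a short, self-contained proof
of this classification. The valuations are obtained from Gauss valuations
centered at explicit nested radicals, and their uniqueness follows by averaging
over finite abelian groups. As consequences we recover the classification of
orderings on $\rweyl$ and the criterion for a valuation to extend to
differential operators over the real Puiseux series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Valuations on noncommutative division rings go back to Schilling \cite{SCH}.
As for fields, they are the main tool for describing orderings; see Conrad
\cite{CON} and Marshall and Zhang \cite{MA1}.

By a \emph{valuation} on a domain we mean a map $v$ from its nonzero elements
to a totally ordered group, extended by $v(0)=\infty$, such that
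\[
v(fg)=v(f)+v(g),\qquad v(f+g)\ge\min\{v(f),v(g)\}.
\]
The group is not assumed to be abelian. A valuation on an Ore domain has a
unique extension to the quotient division ring, and the terms \emph{value
group} and \emph{residue field} refer to this extension. A bar denotes the
residue class. All our valuations are trivial on $\R$, and we identify two of
them if they differ by an order isomorphism of value groups. We write $D$ for
the quotient division ring of the Weyl algebra
$\rweyl=\R\langle x,y\rangle/(yx-xy-1)$.

MacLane \cite{MAC} described valuations on commutative polynomial rings by
sequences of key polynomials. The parallel description by Puiseux series can
be found in \cite[Chapter 4]{FJ}. In the noncommutative setting, Shtipel'man
\cite{SHT} outlined a construction of the valuations on the complex Weyl
algebra, and Marshall and Zhang \cite{MA2} studied valuations on differential
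operators with Puiseux coefficients.

Following Shtipel'man's outline, Vuk\v{s}i\'c \cite[Section 3]{VUK} classified
the valuations on $\rweyl$ with residue field $\R$. Normalize $v(x)=-1$ and
form the sequence
\[
\omega_{-1}=x,\qquad \omega_0=y,\qquad
\omega_i=x^{m_i}\omega_{i-1}^{n_i}-\beta_i,
\]
where $v(\omega_{i-1})=m_i/n_i$ and $\beta_i\in\R^*$ is chosen to make
$v(\omega_i)>0$. Her theorem says that a sequence occurs precisely when all
sums $v(\omega_{-1})+\dots+v(\omega_k)$ are negative and all $\beta_i$ with
even $n_i$ have the same sign. The valuation is then determined by certain
residues $\alpha_{i,j}$, and the $v(\omega_i)$ generate its value group.

The difficulty is that the $\omega_i$ need not be key polynomials: when an
element is expanded in them, its terms of least value may cancel. In
\cite{VUK} this is handled by rewriting such terms repeatedly. One has to
follow the commutators created on the way, show that the rewriting stops, and
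show that its output is a valuation.

\subsection{Results}
We give a new proof of this classification, which is Theorem \ref{main} below
and includes \cite[Theorems 3.8 and 3.9]{VUK}. It covers finite and infinite
sequences and non-archimedean value groups, and it uses no result of
\cite{MA2}, \cite{SHT} or \cite{VUK}.

Section \ref{abelian} contains two elementary lemmas, and the theorem is proved
in Section \ref{weyl}. For existence, we solve the commutative equation
$\omega_k=0$ for $y$ by radicals and take a Gauss valuation centered at the
solution. The valuation axioms then need no further check. For uniqueness, we
consider all complex choices of the radicals together. The terms of least value
cannot cancel for every choice, and multiplication by elements with residue $1$
suppresses the unwanted choices. This gives uniqueness, the value group and the
residue field in one step. In Section \ref{orders} we deduce the description of
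the orderings and the criterion for extension to real Puiseux coefficients. The
other results of \cite{VUK} are not treated here.

Several ingredients are borrowed. The sequence $(\omega_i)$ comes from
\cite{SHT,VUK}, and the computation in Lemma \ref{necessary} is the one in
\cite[Lemmas 3.1 and 3.2]{VUK}. The argument that $v(x)$ is central is also
known; we recall it as due to Makar-Limanov. Valuations of the kind in Lemma
\ref{gauss} occur in \cite{MA2}. Roots of the $\beta_i$ are used in
\cite[Section 4]{VUK} to extend a valuation that has already been constructed.
Lemma \ref{stable} adapts the classical proof that the Newton--Puiseux
algorithm produces bounded denominators. Our standard monomials are modeled on
MacLane's expansions, and multiplication by high powers of an element is
familiar from the theory of pseudovaluations; compare \cite{BER}.

\section{Strongly abelian valuations}\label{abelian}

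Given a valuation $v$ and nonzero $f,g$, write $f\sim g$ if $v(f-g)>v(f)$. This
equivalence relation respects products and inverses. If $f_i\sim c_ig$ for
finitely many scalars $c_i$, then $\sum f_i-(\sum c_i)g$ has value greater than
$v(g)$. We use these facts without comment. As in \cite{VUK}, we call $v$
\emph{strongly abelian} if $fg\sim gf$ for all nonzero $f,g$. This property
passes from an Ore domain to its quotient division ring.

\begin{lemma}\label{cyclic}
Let $v$ be a valuation on $D$ with residue field $\R$. If $v(f)$ and $v(g)$
generate a cyclic group, then $fg\sim gf$.
\end{lemma}

\begin{proof}
Let $v(h)$ be a generator. Then $f\sim ch^i$ and $g\sim c'h^j$ for some
$c,c'\in\R^*$ and $i,j\in\Z$, and these two elements commute.
\end{proof}

Let $H$ be the field of series $p=\sum_{q\in\Q}c_qx^{-q}$ with complex
coefficients and well-ordered support, and let $\ord p$ be the least $q$ with
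$c_q\ne0$. Let $C\subset H$ be the field of Puiseux series, whose exponents
have a common denominator, and let $R\subset C$ consist of those with real
coefficients. The derivation $\delta=d/dx$ satisfies
$\ord\delta(p)\ge\ord p+1$. With the rule $yp=py+\delta(p)$ we have Ore domains
\[
\rweyl\subset A:=\R[x,x^{-1}][y;\delta]\subset R[y;\delta]\subset
C[y;\delta]\subset H[y;\delta].
\]

\begin{lemma}\label{gauss}
Let $a\in H$, and let $s<1$ lie in an ordered abelian group containing $\Q$.
Then
\[
w_{a,s}\Big(\sum_j p_j(y-a)^j\Big)=\min_j\,(\ord p_j+js)\qquad(p_j\in H)
\]
defines a strongly abelian valuation on $H[y;\delta]$. If $\ord(a-b)\ge s$,
then $w_{a,s}=w_{b,s}$.
\end{lemma}

\begin{proof}
Put $z=y-a$ and $w=w_{a,s}$. Let $*$ be the commutative product of polynomials
in $z$, so that $w(f*g)=w(f)+w(g)$ by Gauss's lemma. In the identity
\[
pz^i\cdot\tilde pz^j=\sum_{l=0}^i\binom il\,p\,\delta^l(\tilde p)\,z^{i+j-l},
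\]
the $l$-th term has value at least $w(pz^i)+w(\tilde pz^j)+l(1-s)$. Hence both
$fg$ and $gf$ differ from $f*g$ by terms of greater value, which proves the
first claim. If $\ord(a-b)\ge s$, then $w(y-b)\ge s$, so $w_{a,s}\ge w_{b,s}$.
Equality follows by symmetry.
\end{proof}

\section{Valuations on $\rweyl$}\label{weyl}

We begin with the data that will classify the valuations. All indices are
finite, also when $N=\infty$.

\begin{definition}\label{data}
An \emph{admissible sequence} of length $N\in\{0,1,\dots,\infty\}$ consists of
numbers $\beta_i\in\R^*$ and reduced fractions $q_i=m_i/n_i$ with $n_i>0$, for
$1\le i\le N$. If $N<\infty$, it also includes an element $q_{N+1}\notin\Q$ of
an ordered abelian group containing $\Q$; only the cut of $q_{N+1}$ in $\Q$
matters. We require, whenever $q_k$ is defined,
\[
q_k>0\quad(k\ge2),\qquad r_k:=q_1+\dots+q_k<1\quad(k\ge1).
\]
We put $q_0=-1$ and $r_0=0$, and define elements of $A$ by
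\begin{equation}\label{omega}
\omega_{-1}=x,\qquad\omega_0=y,\qquad
\omega_i=x^{m_i}\omega_{i-1}^{n_i}-\beta_i\quad(1\le i\le N).
\end{equation}

Let $E$ be the group of finitely supported integer vectors
$e=(e_i)_{0\le i\le N}$, and put
\[
\omega^e=x^{e_0}\omega_0^{e_1}\omega_1^{e_2}\cdots,\qquad
\Lambda=\Big\{e\in E\ \Big|\ \sum_i e_iq_i=0\Big\}.
\]
Let $\lambda_i\in\Lambda$ be the exponent vector of
$x^{m_i}\omega_{i-1}^{n_i}$. A \emph{character} of the sequence is a
homomorphism $\chi:\Lambda\to\R^*$ with $\chi(\lambda_i)=\beta_i$ for all $i$.
A valuation $v$ on $D$ \emph{realizes} the sequence and $\chi$ if
\begin{equation}\label{realize}
v(\omega_{i-1})=q_i\quad(0\le i\le N+1),\qquad
\omega^e\sim\chi(e-e')\,\omega^{e'}\quad(e-e'\in\Lambda).
\end{equation}
\end{definition}

The first condition in \eqref{realize} is understood up to an order isomorphism
between the groups generated by the two sides. Under it, $r_{k+1}<1$ is the
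inequality $v(\omega_{-1})+\dots+v(\omega_k)<0$ of the introduction. For a
sequence $\rho=(\rho_i)$ of nonzero numbers we write
$\rho^e=\prod_i\rho_i^{e_i}$.

\subsection{The sequence and the character associated to a valuation}

Let $v$ have residue field $\R$. If $v(x),v(y)\ge0$, then $1=yx-xy$ has residue
$0$, which is absurd. After applying the automorphism $(x,y)\mapsto(y,-x)$ if
necessary, we may therefore assume $v(x)<0$.

\begin{lemma}\label{necessary}
A valuation $v$ on $D$ with residue field $\R$ and $v(x)<0$ realizes exactly
one admissible sequence and character.
\end{lemma}

\begin{proof}
First, $v(x)$ is central in the value group. Otherwise take $f\in\rweyl$ of
least degree in $y$ such that $v(f)$ does not commute with $v(x)$. Then
$v(fx)\ne v(xf)$, so $v([f,x])$ is one of these two values and does not commute
with $v(x)$ either. But $[f,x]$ has smaller degree than $f$.

Call a value \emph{rational} if it has a positive multiple in $\Z v(x)$. Roots
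in an ordered group are unique, so the rational values are central. They form a
group, which we embed in $\Q$ by $v(x)\mapsto-1$. By Lemma \ref{cyclic},
elements with rational values commute up to $\sim$.

The data are now forced. As long as $q_i=v(\omega_{i-1})$ is rational, put
$\beta_i=\overline{x^{m_i}\omega_{i-1}^{n_i}}$ and define $\omega_i$ by
\eqref{omega}. It is nonzero and has positive value. If $q_{N+1}=v(\omega_N)$
is not rational, stop. In that case $q_{N+1}$ and the rational values generate
an abelian group, whose divisible hull contains $\Q$. The map
$\chi(e)=\overline{\omega^e}$ is a homomorphism on $\Lambda$, and
\eqref{realize} holds.

It remains to show $r_{k+1}<1$ for $k\le N$. We have $[\omega_0,x]=1$ and
\[
[\omega_k,x]=x^{m_k}\sum_{l=0}^{n_k-1}
\omega_{k-1}^{l}\,[\omega_{k-1},x]\,\omega_{k-1}^{n_k-1-l}.
\]
If $v([\omega_{k-1},x])=-r_{k-1}$, then all factors on the right have rational
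values, so the summands are equivalent to each other. By induction,
$v([\omega_k,x])=-r_k$. Thus $-r_k\ge v(\omega_kx)=q_{k+1}-1$. Equality would
make $q_{k+1}$ rational, and then it would contradict
$\omega_kx\sim x\omega_k$.
\end{proof}

In \cite{VUK} the character is recorded by some of its values. Put $m_0=1$,
$n_0=-1$ and, for distinct $i,j\in\{0,\dots,N\}$, put
$K_{i,j}=m_jn_i/\gcd(m_jn_i,m_in_j)$. Then $K_{i,j}$ and $K_{j,i}$ are coprime
and $K_{i,j}q_i=K_{j,i}q_j$. Let $\mu_{i,j}\in\Lambda$ have entries $K_{i,j}$
and $-K_{j,i}$ in places $i$ and $j$, and zeros elsewhere. Set
$\alpha_{i,j}=\chi(\mu_{i,j})$. For a valuation as in Lemma \ref{necessary},
\[
\alpha_{i,j}=\overline{\omega_{i-1}^{K_{i,j}}\omega_{j-1}^{-K_{j,i}}}.
\]

\begin{lemma}\label{characters}
The characters of an admissible sequence are the maps $e\mapsto\rho^e$, where
\begin{equation}\label{rho}
\rho_0=\pm1,\qquad \rho_i\in\R^*,\qquad
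\rho_0^{m_i}\rho_i^{n_i}=\beta_i\quad(1\le i\le N).
\end{equation}
A character exists if and only if all $\beta_i$ with even $n_i$ have the same
sign. Each character is determined by its values $\alpha_{i,j}$.
\end{lemma}

\begin{proof}
Every solution of \eqref{rho} gives a character. Conversely, let $\chi$ be a
character. The homomorphism $|\chi|$ extends to $E$ because $\R_{>0}$ is
divisible. Since $E/\Lambda$ is torsion-free, $\Lambda/2\Lambda$ is a subspace
of $E/2E$, so $\sgn\chi$ extends too. Hence $\chi(e)=\rho^e$ with
$\rho_i\in\R^*$, and replacing each $\rho_i$ by $|\rho_0|^{q_i}\rho_i$ gives
\eqref{rho}.

If $n_i$ is even, then $m_i$ is odd. So \eqref{rho} is solvable for a given
$\rho_0$ exactly when $\sgn\beta_i=\rho_0$ whenever $n_i$ is even.

Finally, let $e\in\Lambda$ be supported in $\{0,\dots,k\}$, and choose $p\le k$
such that $q_p$ has the least $2$-adic order among $q_0,\dots,q_k$. Then
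$q_p\neq0$, and $K=\prod_{i\le k,\,i\ne p}K_{i,p}$ is odd. Subtracting multiples
of the $\mu_{i,p}$ from $Ke$ leaves a vector in $\Lambda$ supported at $p$,
which must be zero. So the $\alpha_{i,p}$ determine $\chi(e)^K$, and hence the
real number $\chi(e)$.
\end{proof}

\subsection{Constructing a valuation from the sequence}

Fix an admissible sequence. A \emph{root sequence} is a sequence
$\gamma=(\gamma_i)_{0\le i\le N}$ of complex numbers with $\gamma_0=1$ and
$\gamma_i^{n_i}=\beta_i$ for $i\ge1$. For $b\in C$ with $\ord b>0$, use the
binomial series to define
\[
\psi_i(b)=\gamma_ix^{-q_i}(1+b/\beta_i)^{1/n_i}.
\]
Then $x^{m_i}\psi_i(b)^{n_i}-\beta_i=b$ and
$\ord(\psi_i(b)-\psi_i(b'))=q_i+\ord(b-b')$. Since $q_i>0$ for $i\ge2$, we can
put
\[
a_0=0,\qquad a_k=\psi_1\circ\dots\circ\psi_k(0),\qquad
w_k^\gamma=w_{a_k,\,r_{k+1}}\qquad(k\le N).
\]
The exponents of $a_k$ lie in the group generated by $q_1,\dots,q_k$. For
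$k\ge1$ we have $\ord(a_k-a_{k-1})=r_k$, so $w_{k-1}^\gamma=w_{a_k,r_k}$ by
Lemma \ref{gauss}. Thus, if $f=\sum p_j(y-a_k)^j$ and
$t_j=\ord p_j+jr_k\in\Q\cup\{\infty\}$, then
\begin{equation}\label{step}
w_{k-1}^\gamma(f)=\min_j t_j,\qquad w_k^\gamma(f)=\min_j\,(t_j+jq_{k+1}).
\end{equation}

\begin{lemma}\label{linear}
With respect to $w_k^\gamma$ we have, for some $\kappa\in\C^*$,
\[
\omega_{i-1}\sim\gamma_ix^{-q_i}\quad(0\le i\le k),\qquad
\omega_k\sim\kappa\,x^{r_k}(y-a_k).
\]
In particular, $w_k^\gamma(\omega_{i-1})=q_i$ for $0\le i\le k+1$.
\end{lemma}

\begin{proof}
Put $b_k=0$ and $b_{i-1}=\psi_i(b_i)$, so that $b_0=a_k$. Let
$u_i=\omega_i-b_i$. We show by induction that $u_i\sim\kappa_ix^{r_i}(y-a_k)$
for $0\le i\le k$, with $\kappa_i\in\C^*$. This is clear for $i=0$. If it holds
for $i-1<k$, then $u_{i-1}$ has value $r_{k+1}-r_{i-1}>q_i$, so
$\omega_{i-1}\sim b_{i-1}\sim\gamma_ix^{-q_i}$. As $w_k^\gamma$ is strongly
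abelian,
\[
u_i=x^{m_i}(\omega_{i-1}^{n_i}-b_{i-1}^{n_i})
=x^{m_i}\sum_{l=0}^{n_i-1}\omega_{i-1}^l\,u_{i-1}\,b_{i-1}^{n_i-1-l}
\sim n_i\gamma_i^{n_i-1}x^{q_i}u_{i-1}.
\]
This completes the induction, and $u_k=\omega_k$.
\end{proof}

\begin{lemma}\label{stable}
If $N=\infty$ and $0\ne f\in C[y;\delta]$, then $w_k^\gamma(f)$ is constant for
large $k$.
\end{lemma}

\begin{proof}
The series $a_k,a_{k+1},\dots$ have the same terms of order less than
$r_{k+1}$. Collecting these terms for all $k$ gives a series $a\in H$ with
$\ord(a-a_k)=r_{k+1}$. Hence $w_k^\gamma=w_{a,r_{k+1}}$ for all $k$.

Write $f=\sum p_j(y-a)^j$. The functions $s\mapsto\ord p_j+js$ with $p_j\neq0$
have distinct slopes, and $r_1<r_2<\cdots$. So there is a $d$ such that
$f\sim p_d(y-a)^d$ with respect to $w_k^\gamma$ for all large $k$. It suffices
to prove $d=0$.

Suppose $d>0$. For large $k$, write $f=\sum\tilde p_j(y-a_k)^j$ and compare
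with
\[
f\sim\sum_{j=0}^d\binom dj\,p_d\,(a_k-a)^{d-j}(y-a_k)^j.
\]
All summands on the right have the same value, so
$\ord\tilde p_{d-1}-\ord\tilde p_d=r_{k+1}$. Let $G_k\subset\Q$ be the cyclic
group generated by $q_0,\dots,q_k$ and the exponents in the coefficients of
$f\in C[y;\delta]$. The series with exponents in $G_k$ form a $\delta$-stable
ring containing these coefficients and $a_k$, and therefore all $\tilde p_j$.
Thus $q_{k+1}=r_{k+1}-r_k\in G_k$, that is, $G_{k+1}=G_k$ for all large $k$.
But a bounded, strictly increasing sequence $(r_k)$ cannot lie in a cyclic
subgroup of $\Q$.
\end{proof}

Define $w^\gamma$ on $C[y;\delta]$ as $w_N^\gamma$ if $N<\infty$, and as the
eventual value of $w_k^\gamma$ if $N=\infty$. It is a strongly abelian
valuation, since each instance of the axioms involves only finitely many
elements. By Lemma \ref{linear} it satisfies $\omega_{i-1}\sim\gamma_ix^{-q_i}$
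for all $i\le N$, and $w^\gamma(\omega_N)=q_{N+1}$ if $N<\infty$.

Now fix a character $\chi$, and take $\rho$ as in Lemma \ref{characters}. For
the rest of the section, $\gamma$ is the root sequence
\begin{equation}\label{gamma}
\gamma_i=\rho_i\quad\text{if }\rho_0=1,\qquad
\gamma_i=\rho_i\exp(\pi\sqrt{-1}\,q_i)\quad\text{if }\rho_0=-1.
\end{equation}
Then $\gamma^e=\chi(e)$ on $\Lambda$. Hence \emph{the valuation induced by
$w^\gamma$ on $D$ realizes the sequence and $\chi$.}

\subsection{Uniqueness of the valuation}

Let $k\le N$, and let $\Lambda_k$ consist of the vectors in $\Lambda$ supported
in $\{0,\dots,k\}$. The \emph{standard monomials of level $k$} are
\[
\omega^e\omega_k^j=x^{e_0}\omega_0^{e_1}\cdots\omega_{k-1}^{e_k}\omega_k^j,
\qquad e_0\in\Z,\quad 0\le e_i<n_i\ \ (1\le i\le k),\quad j\ge0.
\]
They form an $\R$-basis of $A$, because $\omega_i$ has degree $n_1\cdots n_i$
in $y$ and its leading coefficient is a power of $x$. The \emph{weight} of such
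a monomial is $\sum e_iq_i+jq_{k+1}$. For $0\ne f\in A$, let $\nu_k(f)$ be the
least weight in the expansion of $f$.

\begin{lemma}\label{grid}
Let $0\ne f\in A$. Then $w_k^\eta(f)\ge\nu_k(f)$ for every root sequence
$\eta$, with equality for at least one $\eta$. Whether equality holds depends
only on the map $e\mapsto\eta^e$ on $\Lambda_k$.
\end{lemma}

\begin{proof}
Put $\nu=\nu_k(f)$, and let $\sum c_{e,j}\omega^e\omega_k^j$ be the part of $f$
of weight $\nu$. For each $j$ occurring here, put $s_j=\nu-jq_{k+1}\in\Q$ and
$P_j(\eta)=\sum_ec_{e,j}\eta^e$. By Lemma \ref{linear} applied to $\eta$, the
element $f$ equals
\[
\sum_jP_j(\eta)\,\kappa^j\,x^{jr_k-s_j}(y-a_k)^j
\]
up to terms of value greater than $\nu$. So $w_k^\eta(f)\ge\nu$, with equality
if and only if some $P_j(\eta)\ne0$.

The vectors $e$ occurring in $P_j$ lie in one coset of $\Lambda_k$, which gives
the last claim. Within this coset $e_0$ is determined by $e_1,\dots,e_k$. So
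$P_j$ is a nonzero polynomial in $\eta_1,\dots,\eta_k$, of degree less than
$n_i$ in $\eta_i$. It cannot vanish for all $\eta$, since the $\eta_i$ range
independently over sets of $n_i$ numbers.
\end{proof}

We want equality to hold for our fixed $\gamma$. Call $\eta$ \emph{$k$-good} if
$\eta^e=\chi(e)$ on $\Lambda_k$, and \emph{$k$-bad} otherwise. The finite set
\[
F_k=\{e\in\Lambda_k\mid0\le e_i<n_i\text{ for }1\le i\le k\}
\]
is a system of representatives for
$\Lambda_k/\langle\lambda_1,\dots,\lambda_k\rangle$. Define
\[
g_k=\frac1{|F_k|}\sum_{e\in F_k}\chi(e)^{-1}\omega^e\in A.
\]
Then $g_k\sim1$ for every valuation satisfying \eqref{realize}, and also for
$w_l^\gamma$ when $l\ge k$. If $\eta$ is $k$-bad, then $e\mapsto\eta^e/\chi(e)$
is a nontrivial homomorphism from the above finite quotient to $\C^*$. Its sum
over $F_k$ is therefore zero, and Lemma \ref{linear} gives $w_k^\eta(g_k)>0$.

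\begin{lemma}\label{average}
For $0\ne f\in A$ and $k\le N$, there is a product $g$ of nonnegative powers of
$g_1,\dots,g_k$ such that $w_k^\gamma(gf)=\nu_k(gf)$.
\end{lemma}

\begin{proof}
For $k=0$ take $g=1$. Let $k\ge1$. By induction, after multiplying $f$ by a
suitable product, we may assume $w_{k-1}^\gamma(f)=\nu_{k-1}(f)$. Let $d$ be
the degree of $f$ in $y$. By \eqref{step} and Lemma \ref{grid}, every $\eta$
satisfies
\begin{equation}\label{gap}
w_k^\eta(f)\ge w_{k-1}^\eta(f)\ge w_{k-1}^\gamma(f)\ge w_k^\gamma(f)-dq_{k+1}.
\end{equation}

Let $\eta$ be $k$-bad. Lemma \ref{linear} gives $w_{k-1}^\eta(g_k)\ge0$. So, by
\eqref{step}, the positive value $w_k^\eta(g_k)$ equals $t+jq_{k+1}$ for a
rational $t\ge0$ and an integer $j\ge0$. It is thus either at least $q_{k+1}$
or a positive rational number. Since $0<q_{k+1}<1-r_k$, in both cases
$m\,w_k^\eta(g_k)>dq_{k+1}$ for large integers $m$.

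There are only finitely many valuations $w_k^\eta$, so one $m$ serves for all
$k$-bad $\eta$. For these, \eqref{gap} gives
\[
w_k^\eta(g_k^mf)>w_k^\gamma(f)=w_k^\gamma(g_k^mf)\ge\nu_k(g_k^mf).
\]
Hence equality in Lemma \ref{grid}, applied to $g_k^mf$, is attained at a
$k$-good $\eta$. By the last claim of that lemma, it is attained at $\gamma$.
\end{proof}

\begin{theorem}\label{main}
For every admissible sequence and every character $\chi$ of it, exactly one
valuation on $D$ realizes them. This valuation is strongly abelian and has
residue field $\R$. Its value group is generated by the $q_i$, so it is a
subgroup of $\Q$ if $N=\infty$ and is isomorphic to $\Z\times\Z$ otherwise.
Every valuation with residue field $\R$ and $v(x)<0$ arises in this way exactly
once.

In particular, an admissible sequence comes from a valuation with residue field
$\R$ if and only if all $\beta_i$ with even $n_i$ have the same sign. The
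valuation is determined by the sequence and the residues $\alpha_{i,j}$. The
families of residues that occur are exactly
$\alpha_{i,j}=\rho_i^{K_{i,j}}\rho_j^{-K_{j,i}}$ with $\rho$ as in \eqref{rho}.
\end{theorem}

\begin{proof}
The strongly abelian valuation $w^\gamma$ realizes the data. Let $v$ be any
valuation that does so. By a \emph{monomial} we mean an element $\omega^e$ if
$N=\infty$, and an element $\omega^e\omega_N^j$ if $N<\infty$. In the second
case, monomials of equal value have the same $j$, because $q_{N+1}\notin\Q$. By
\eqref{realize}, monomials $M,M'$ of equal value therefore satisfy
\begin{equation}\label{ratio}
M'\sim\theta M,\qquad\text{with $\theta\in\R^*$ independent of $v$.}
\end{equation}

Let $0\ne f\in A$. Choose $k$ with $w_k^\gamma(f)=w^\gamma(f)$, taking $k=N$ if
$N<\infty$, and take $g$ from Lemma \ref{average}. Since $g\sim1$ for both of
these valuations, $w^\gamma(gf)=\nu_k(gf)$. Let $M$ be a monomial of least
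weight in the expansion of $gf$ of level $k$. By \eqref{ratio}, there is a
$c\in\R$, independent of $v$, such that
\[
v(gf-cM)>\nu_k(gf)=v(M).
\]
Taking $v=w^\gamma$ shows that $c\ne0$. Hence, for every $v$ realizing the
data,
\begin{equation}\label{normal}
f\sim gf\sim cM.
\end{equation}

So $v(f)$ is the weight of $M$. This proves uniqueness and identifies the value
group. An element of $D$ of value zero is a quotient of two elements of $A$ of
equal value, so its residue is real by \eqref{normal} and \eqref{ratio}. The
remaining assertions follow from Lemmas \ref{necessary} and \ref{characters}.
\end{proof}

\begin{remark}
A choice of the $\alpha_{i,j}$ in \cite[Theorem 3.8]{VUK} has to be understood
as a consistent one, that is, one respecting the linear relations among the
$\mu_{i,j}$ and $\lambda_i$. For instance, if
$(q_1,q_2,q_3)=(\frac12,\frac14,\frac18)$, then every valuation with residue
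field $\R$ has $\alpha_{1,3}=\alpha_{1,2}\alpha_{2,3}^2$. The last sentence of
Theorem \ref{main} lists all possible choices.
\end{remark}

\section{Orderings on $\rweyl$ and extensions to $R[y;\delta]$}\label{orders}

Every ordering on $\rweyl$ extends uniquely to $D$. It is \emph{compatible}
with a valuation if equivalent elements have the same sign. It is standard that
an ordering on $D$ is compatible with exactly one valuation with residue field
$\R$, whose valuation ring consists of the elements bounded in absolute value
by an integer; see \cite{CON,MA1}. So the next statement, which recovers
\cite[Proposition 6.1]{VUK}, classifies the orderings.

Throughout this section, $v$ is a valuation as in Theorem \ref{main}, with
value group $\Gamma$ and character $e\mapsto\rho^e$. By \eqref{normal}, every
$f\in D^*$ satisfies $f\sim c\,\omega^e\omega_N^j$ for some $c\in\R^*$, $e\in E$
and $j\in\Z$, where the last factor is omitted if $N=\infty$.

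\begin{corollary}
The orderings compatible with $v$ correspond bijectively to the homomorphisms
$\varepsilon:\Gamma\to\{\pm1\}$. The sign of $f\sim c\,\omega^e\omega_N^j$ is
$\varepsilon(v(f))\sgn(c\rho^e)$. There are four such orderings if $N<\infty$.
If $N=\infty$, there is one when $\Gamma$ is $2$-divisible and there are two
otherwise.
\end{corollary}

\begin{proof}
A compatible ordering gives a homomorphism from the abelian group
$G=D^*/{\sim}$ to $\{\pm1\}$ that extends the sign on $\R^*$. Conversely, take
such a homomorphism and let $f,g$ have sign $+1$. If their values differ, then
$f+g$ is equivalent to one of them. Otherwise $g\sim cf$ with $c>0$, and
$f+g\sim(1+c)f$. So the homomorphism defines an ordering.

By \eqref{realize}, the map $f\mapsto\sgn(c\rho^e)$ is well defined, and it is
one such homomorphism. The others differ from it by homomorphisms on
$G/\R^*=\Gamma$. Finally, $\Gamma/2\Gamma$ has order four if
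$\Gamma\cong\Z\times\Z$, and order at most two if $\Gamma\subset\Q$.
\end{proof}

The construction also yields the existence criterion of
\cite[Proposition 4.1 and Theorem 4.6]{VUK}. The additional condition on the
$\alpha_{i,j}$ imposed there is not needed.

\begin{corollary}
The valuation $v$ extends to a valuation on $R[y;\delta]$ with residue field
$\R$ if and only if $\beta_i>0$ whenever $n_i$ is even.
\end{corollary}

\begin{proof}
For such an extension, $\omega_{i-1}\sim cx^{-q_i}$ with $c$ real, and so
$\beta_i=c^{n_i}$.

Conversely, assume the condition. Then $\chi$ is given by a real root sequence
$\gamma$. Indeed, if some $n_i$ is even, then $\rho_0=1$ and \eqref{gamma}
applies. If all $n_i$ are odd, take the real roots $\gamma_i$ of the $\beta_i$.
For $e\in\Lambda$, the number $\gamma^e/\chi(e)$ is then a real root of unity
of odd order, hence $1$.

By Theorem \ref{main}, $w^\gamma$ extends $v$, and all $a_k$ lie in $R$. Let
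$0\ne f\in R[y;\delta]$. If $N<\infty$, then $f\sim cx^q(y-a_N)^j$ with $c$
real, since $r_{N+1}\notin\Q$. If $N=\infty$, then $f\sim cx^q$ with $c$ real,
by the proof of Lemma \ref{stable}. In both cases the restriction of $w^\gamma$
to $R[y;\delta]$ has residue field $\R$.
\end{proof}

\end{document}
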